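\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\bn}{\mathbf n}
\newcommand{\eps}{\varepsilon}

\title[Hecke eigenvalues at almost all primes]{The Distribution of Hecke Eigenvalues at Almost All Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the eigenvalues of $T_p$ on the level one cusp forms of large weight $k$ have the expected distribution for almost all primes $p\le x$, whatever the relative sizes of $k$ and $x$. The mean square of the error in the Sato--Tate law is $O(1/k+\log\log x/\log x)$, and the proportion of exceptional primes is bounded by a negative power of $k$, uniformly in $x$.
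\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $H_k$ be the set of cuspidal Hecke eigenforms
$$
f(z)=\sum_{n=1}^\infty a_f(n)n^{\frac{k-1}2}e(nz),\qquad a_f(1)=1,
$$
of weight $k$ for $SL_2(\mathbb Z)$. We consider only those $k$ for which $H_k$ is not empty, so that $k\ge12$ and $|H_k|=k/12+O(1)$. By Deligne's theorem and the Hecke relations, for each prime $p$ there is an angle $\theta_f(p)\in[0,\pi]$ such that
$$
a_f(p^j)=u_j(\theta_f(p)),\qquad\text{where}\quad u_j(\theta)=\frac{\sin(j+1)\theta}{\sin\theta}.
$$
The measures that govern these angles are the Sato--Tate measure and the $p$-adic Plancherel measure,
$$
d\mu_\infty=\frac2\pi\sin^2\theta\,d\theta,\qquad
d\mu_p=\frac{1+\frac1p}{(1-\frac1p)^2+\frac4p\sin^2\theta}\,d\mu_\infty
=\sum_{i\ge0}\frac{u_{2i}(\theta)}{p^{i}}\,d\mu_\infty .
$$
Conrey, Duke and Farmer \cite{CDF} proved that the angles $\theta_f(p)$, $f\in H_k$, equidistribute for $\mu_p$ when $p$ is fixed and $k\to\infty$, and for $\mu_\infty$ when $p\to\infty$ and $k>e^p$. The first statement is also due to Serre \cite{Ser}, and its analogue for Maass forms to Sarnak \cite{Sar}.

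For an interval $I\subset[0,\pi]$ put
$$
\Delta_k(p,I)=\frac{\#\{f\in H_k:\theta_f(p)\in I\}}{|H_k|}-\mu_\infty(I),
\qquad D_k(p)=\sup_I|\Delta_k(p,I)|.
$$
Define $D_k^*(p)$ in the same way with $\mu_p$ in place of $\mu_\infty$, so that $D_k^*(p)=D_k(p)+O(1/p)$. All implied constants in this paper are absolute. Murty and Sinha \cite{MS} showed that
\begin{equation}\label{MS}
D_k^*(p)\ll\frac{\log p}{\log k},
\end{equation}
which weakens the condition $k>e^p$ to $\log k/\log p\to\infty$. There are refinements in the level aspect \cite{SZ}, but as far as we know the order of magnitude in \eqref{MS} has not been improved. It does not give equidistribution when $p$ is a fixed power of $k$, however small.

Our purpose is to remove the relation between $p$ and $k$ entirely, for almost all $p$.

\begin{theorem}\label{T1}
For every weight $k$, every $x\ge3$ and every interval $I\subset[0,\pi]$,
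$$
\frac1{\pi(x)}\sum_{p\le x}\Delta_k(p,I)^2\ll\frac1k+\frac{\log\log x}{\log x}
$$
and
$$
\frac1{\pi(x)}\sum_{p\le x}D_k(p)^2\ll\frac{\log^2k}k+\frac{\log\log x}{\log x}.
$$
In particular, if $k$ and $x$ tend to infinity in any manner, then $D_k(p)=o(1)$ for all but $o(\pi(x))$ primes $p\le x$.
\end{theorem}

For very large $x$ one can use Thorner's effective Sato--Tate law for pairs of forms \cite[Theorem 2.1]{T}. On expanding the square, it shows that the first average is
$$
\frac{\mu_\infty(I)(1-\mu_\infty(I))}{|H_k|}+O\Big(\frac{\log(k\log x)}{\sqrt{\log x}}\Big).
$$
Thus the term $1/k$ in Theorem \ref{T1} is best possible. The error here is small only when $\log x$ is large compared with $\log^2k$, whereas \eqref{MS} requires $\log x$ to be small compared with $\log k$.

The next result shows that the exceptional primes are sparse, and that apart from them the convergence to $\mu_p$ is uniform in $p$.

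\begin{theorem}\label{T2}
There are absolute constants $C,c>0$ with the following property. If $C(\log\log k/\log k)^{1/3}\le\eps<1$, then for every $x\ge2$,
$$
\frac{\#\{p\le x: D_k^*(p)>\eps\}}{\pi(x)}
\ll\frac{\log^2(2/\eps)}{\eps^2k}+\min\big(x^{-c\eps^2},\,k^{-c\eps^3}\big).
$$
\end{theorem}

We prove nothing new about any individual prime. A statement for all $p$ and $k$ is in fact expected to be false: the generalized Sato--Tate conjecture predicts that, for each $k$, a positive proportion of primes have $\theta_f(p)<\pi/2$ for every $f\in H_k$. We have not proved that such primes exist.

Beyond the range covered by \eqref{MS}, our argument uses no trace formula. It therefore applies to any set $\cF$ of eigenforms, for example a Galois orbit. Define $\Delta_\cF(p,I)$ and $D_\cF(p)$ as above, with $\cF$ in place of $H_k$.

\begin{theorem}\label{T3}
Let $K$ be an integer, let $\cF\subset\bigcup_{k\le K}H_k$ have $d\ge2$ elements, and let $x\ge3$. Put
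$$
\delta=\frac{\log K\cdot\log(\log K\log x)}{\log d\cdot\log x}.
$$
Then, for every interval $I\subset[0,\pi]$,
$$
\frac1{\pi(x)}\sum_{p\le x}\Delta_\cF(p,I)^2\ll\frac1d+\delta,\qquad
\frac1{\pi(x)}\sum_{p\le x}D_\cF(p)^2\ll\frac{\log^2d}d+\delta.
$$
\end{theorem}

These bounds tend to zero if one of $d$ and $x$ is at least a fixed power of $K$ and the other grows faster than every power of $\log K$. Some lower bound on $x$ is necessary here. If $x\le\log k$, sort the forms in $H_k$ according to the set of $p\le x$ with $\theta_f(p)\le\pi/2$. The largest class $\cF$ has $k^{1-o(1)}$ elements, and $D_\cF(p)\ge1/2$ for every $p\le x$.

The plan of the proofs is this. A bias in the angles at many primes $p\le x$ makes $a_f(p^j)$ and $a_g(p^j)$ correlate, for some $j$ and many pairs $f,g$. Raising the correlation to a power carries it to integers large enough to be controlled by $L(s,\Sym^jf\times\Sym^jg)$, which is available by the work of Newton and Thorne \cite{NT}.

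Passing from primes to their products is Linnik's device \cite{L}. Duke and Kowalski \cite{DK} combined it with Rankin--Selberg $L$-functions. Selberg's weights and the positivity of Rankin--Selberg coefficients were brought into that setting in \cite{BTZ}, \cite{TZ} and \cite{LP}. The closest result is that of Pascadi and Thorner \cite[Corollary 1.2]{PT}. Together with \cite{NT}, it would give a power saving in Proposition \ref{P1} below for $\cF=H_k$, when $J$ is fixed and $x$ is a fixed power of $k$. In those papers the constants depend on the degree, while our Theorems need symmetric powers as high as $\sqrt k$. The new ingredient is Lemma \ref{L4}, a large sieve inequality for products of primes whose constant is independent of the degree.

\section{Initial Lemmas}

We begin with a standard form of the Erd\H os--Tur\'an inequality.

\begin{lemma}\label{L1}
For each interval $I\subset[0,\pi]$ and integer $J\ge1$ there are real numbers $\gamma_j^\pm\ll1/j$, $1\le j\le J$, with the following property. If $\nu$ is a probability measure on $[0,\pi]$ and $\mu$ is $\mu_\infty$ or some $\mu_p$, then
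$$
|\nu(I)-\mu(I)|\le\max_\pm\Big|\sum_{j=1}^J\gamma_j^\pm\int u_j\,d(\nu-\mu)\Big|+O\Big(\frac1J\Big).
$$
\end{lemma}

\begin{proof}
Let $S^\pm$ be Selberg's majorant and minorant of degree $J$ for $I$, regarded as an arc of $\mathbb R/2\pi\mathbb Z$ \cite[Chapter 1]{M}. Put $F^\pm(\theta)=S^\pm(\theta)+S^\pm(-\theta)$. Then $F^-\le1_I\le F^+$ on $[0,\pi]$, we have $\int_0^\pi(F^+-F^-)\,d\theta\ll1/J$, and the coefficient of $\cos j\theta$ in $F^\pm$ is $O(1/j)$. Since $2\cos j\theta=u_j-u_{j-2}$, with $u_{-1}=0$, we may write $F^\pm=\sum_{j=0}^J\gamma_j^\pm u_j$ with $\gamma_j^\pm\ll1/j$ for $j\ge1$. Now integrate against $\nu$ and $\mu$, noting that the density of $\mu$ is bounded by an absolute constant.
\end{proof}

We shall use \eqref{MS} uniformly in $p$, so we recall why that is permitted. The trace formula \cite[Lemma 1]{CDF} and the usual bound for class numbers give
$$
\frac1{|H_k|}\sum_{f\in H_k}a_f(p^j)=\int u_j\,d\mu_p+O\Big(\frac{p^j}k\Big).
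$$
If $p\le\sqrt k$, then \eqref{MS} follows from Lemma \ref{L1} with $J=\lfloor\log k/(2\log p)\rfloor$. Otherwise it is trivial.

For the rest of this section fix integers $K\ge12$ and $1\le J\le K$, and put
$$
T=K^{J^2}.
$$
Let $\cA$ be the set of pairs $\alpha=(f,j)$ with $f\in\bigcup_{k\le K}H_k$ and $1\le j\le J$. Then $|\cA|\le K^3$. The letter $q$ will run over prime powers. For $q=p^m$ put
$$
b_\alpha(q)=m^{-1/2}u_j(m\theta_f(p)).
$$
These numbers are real, $|b_\alpha(q)|\le2J$, and $b_\alpha(p)=a_f(p^j)$. For $\alpha,\beta\in\cA$ and $\re s>1$ let
$$
L_{\alpha\beta}(s)=\exp\Big(\sum_q b_\alpha(q)b_\beta(q)q^{-s}\Big).
$$

\begin{lemma}\label{L2}
The function $L_{\alpha\beta}(s)$ continues holomorphically to $\re s\ge1/2$, except for a simple pole at $s=1$, of residue $R_\alpha>0$, when $\alpha=\beta$. It has polynomial growth in vertical strips, and
$$
\int_{-\infty}^\infty\big|L_{\alpha\beta}(\tfrac12+it)\Gamma(\tfrac12+it)\big|\,dt\ll T^{20}.
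$$
\end{lemma}

\begin{proof}
Let $\alpha=(f,j)$ and $\beta=(g,j')$. By \cite{NT}, $\Sym^jf$ is a cuspidal automorphic representation of $GL_{j+1}$ over $\mathbb Q$. It is self-dual, has trivial central character, and is unramified at every prime. Comparing Euler products gives $L_{\alpha\beta}(s)=L(s,\Sym^jf\times\Sym^{j'}g)$, of degree $\ell=(j+1)(j'+1)\le4J^2$.

We use the following facts from Rankin--Selberg theory (\cite{JPSS}, \cite{MW}; see \cite[Section 3]{T} for a summary). With $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$, the completed function
$$
\Lambda(s)=L_{\alpha\beta}(s)\prod_{i=1}^\ell\Gamma_{\mathbb R}(s+\kappa_i)
$$
satisfies $\Lambda(s)=\pm\Lambda(1-s)$, and $s(s-1)\Lambda(s)$ is entire of order one. There is a pole at $s=1$ exactly when $\Sym^jf\cong\Sym^{j'}g$. The $\kappa_i$ come from the tensor product of the archimedean parameters, and since the weights are at most $K$ they are real with $0\le\kappa_i\le JK$.

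Suppose that $\Sym^jf\cong\Sym^{j'}g$. Then $j=j'$. Taking tensor squares of Satake parameters, we see that the isobaric sums of $\Sym^{2i}f$ and of $\Sym^{2i}g$, over $0\le i\le j$, agree at every prime. An isobaric sum determines its cuspidal constituents \cite{JS}, so $\Sym^2f\cong\Sym^2g$. By \cite[Theorem 4.1.2]{R}, this forces $g$ to be the twist of $f$ by a character, whose square is trivial. As both forms have level one, the character is unramified at every prime, and hence trivial. Thus $\alpha=\beta$. In this case the residue is positive because $L_{\alpha\alpha}(s)>0$ for $s>1$.

On $\re s=3/2$ we have $|L_{\alpha\beta}(s)|\le\zeta(3/2)^\ell$. Also
$$
\left|\frac{\Gamma_{\mathbb R}(\frac32-it+\kappa_i)}{\Gamma_{\mathbb R}(-\frac12+it+\kappa_i)}\right|
=\frac{|\kappa_i-\frac12+it|}{2\pi}.
$$
So $|L_{\alpha\beta}(s)|\le(JK+|t|)^\ell$ on both lines $\re s=-1/2$ and $\re s=3/2$. The Phragm\'en--Lindel\"of principle, applied to
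$$
\frac{s(s-1)L_{\alpha\beta}(s)}{(s+2)^2(s+JK+1)^\ell},
$$
gives polynomial growth between these lines, and $L_{\alpha\beta}(\frac12+it)\ll(2JK+2|t|)^\ell$. Since $\Gamma(\frac12+it)\ll e^{-|t|}$, the integral in the Lemma is
$$
\ll(2JK)^\ell\,\ell!\le(8J^3K)^{4J^2}\le T^{20}.\qedhere
$$
\end{proof}

Write $L_{\alpha\alpha}(s)=\sum\lambda_\alpha(n)n^{-s}$, so that $\lambda_\alpha(n)\ge0$ and $\lambda_\alpha(1)=1$. We have no good bound for $R_\alpha$ itself, but the following will suffice.

\begin{lemma}\label{L3}
If $Z\ge T^{160}$, then $\displaystyle R_\alpha\log Z\ll\sum_{n\le Z}\frac{\lambda_\alpha(n)}n$.
\end{lemma}

\begin{proof}
By Mellin inversion and Lemma \ref{L2},
$$
\sum_n\lambda_\alpha(n)e^{-n/y}=R_\alpha y+O(T^{20}y^{1/2}).
$$
Integrating against $y^{-2}dy$ from $Z^{1/4}$ to $Z^{1/2}$ gives
$$
\tfrac14R_\alpha\log Z\le\sum_n\frac{\lambda_\alpha(n)}ne^{-n/\sqrt Z}+O(1).
$$
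For $n>Z$ we have $e^{-n/\sqrt Z}\le e^{-\sqrt n}\ll n^{-2}$. These terms therefore contribute $\ll L_{\alpha\alpha}(2)/Z\le\zeta(2)^{4J^2}/Z\le1$. The error $O(1)$ is absorbed by the term $n=1$.
\end{proof}

We come to the large sieve inequality. From now on $A=2560$.

\begin{lemma}\label{L4}
Suppose that $\log y\ge J^2$, and that $r$ is a positive integer with $y^r\ge K^{AJ^2}$. Then for any real numbers $w_\alpha$,
$$
\sum_{\alpha,\beta\in\cA}w_\alpha w_\beta\Big(\sum_{y/2<p\le y}b_\alpha(p)b_\beta(p)\Big)^r
\ll r!\,\frac{y^r}{\log y^r}\sum_{\alpha\in\cA}w_\alpha^2 .
$$
\end{lemma}

\begin{proof}
Let $\cP$ be the set of primes in $(y/2,y]$, and put $X=y^r$ and $Z=X^{1/16}\ge T^{160}$. We carry out Selberg's sieve in a ring of power series, which avoids having to estimate Euler factors of large degree at small primes.

\smallskip\noindent
\emph{A pairing.} Take a variable $z_q$ for each prime power $q$. Let $\bn=(n_q)$ run over the finitely supported sequences of nonnegative integers, and write
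$$
z^\bn=\prod_qz_q^{n_q},\quad b_\alpha^\bn=\prod_qb_\alpha(q)^{n_q},\quad
\bn!=\prod_qn_q!,\quad N(\bn)=\prod_qq^{n_q}.
$$
For formal power series $F=\sum F_\bn z^\bn$ and $F'=\sum F'_\bn z^\bn$, define the bilinear (Bargmann--Fock) pairing
$$
\langle F,F'\rangle_s=\sum_\bn\bn!\,F_\bn F'_\bn N(\bn)^{-s}
$$
whenever the sum converges absolutely. Let $E_\alpha=\exp(\sum_qb_\alpha(q)z_q)$. We claim that for polynomials $M,M'$ and $\re s>1$,
\begin{equation}\label{shift}
\langle ME_\alpha,M'E_\beta\rangle_s
=L_{\alpha\beta}(s)\,\big\langle M\big(z_q+q^{-s}b_\beta(q)\big),\,M'\big(z_q+q^{-s}b_\alpha(q)\big)\big\rangle_s,
\end{equation}
where the substitution is made in every variable. It is enough to treat monomials. Both sides then factor over $q$, so we may work with a single variable $z$. Put $\tau=q^{-s}$, $a=b_\alpha(q)$ and $b=b_\beta(q)$. Since $\langle e^{vz},e^{v'z}\rangle_s=e^{\tau vv'}$, we have
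$$
\langle e^{vz}e^{az},e^{v'z}e^{bz}\rangle_s=e^{\tau(v+a)(v'+b)}
=e^{\tau ab}\langle e^{v(z+\tau b)},e^{v'(z+\tau a)}\rangle_s .
$$
Comparing Taylor coefficients in $v$ and $v'$ gives \eqref{shift}. The same calculation with $|a|$, $|b|$ and $|\tau|$ gives absolute convergence.

\smallskip\noindent
\emph{The weights.} Let $\cE$ be the finite set of $\bn$ with $N(\bn)\le Z$ and $n_p=0$ for all $p\in\cP$. Define
$$
G_\alpha=\sum_{\bn\in\cE}\frac{(b_\alpha^\bn)^2}{\bn!\,N(\bn)}\ge1,\qquad
Y_\alpha=\frac1{G_\alpha}\sum_{\bn\in\cE}\frac{b_\alpha^\bn(-z)^\bn}{\bn!},\qquad
M_\alpha=Y_\alpha\Big(z_q-\frac{b_\alpha(q)}q\Big).
$$
The polynomial $M_\alpha$ has real coefficients and constant term $1$, and it involves no $z_p$ with $p\in\cP$. By \eqref{shift},
$$
\langle M_\alpha E_\alpha,M_\beta E_\beta\rangle_s=L_{\alpha\beta}(s)B_{\alpha\beta}(s),
$$
where $B_{\alpha\beta}$ is a Dirichlet polynomial and
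$$
B_{\alpha\alpha}(1)=\langle Y_\alpha,Y_\alpha\rangle_1=1/G_\alpha .
$$

Every $\bn$ with $N(\bn)\le Z$ is the sum of an element of $\cE$ and a sequence supported on $\cP$. Hence
$$
G_\alpha\exp\Big(\sum_{p\in\cP}\frac{b_\alpha(p)^2}p\Big)
\ge\sum_{N(\bn)\le Z}\frac{(b_\alpha^\bn)^2}{\bn!\,N(\bn)}=\sum_{n\le Z}\frac{\lambda_\alpha(n)}n.
$$
By Chebyshev's estimate, the sum in the exponential is $\ll J^2/\log y\le1$. So Lemma \ref{L3} gives
\begin{equation}\label{diag}
R_\alpha B_{\alpha\alpha}(1)\ll1/\log X.
\end{equation}

Next let $\re s\ge0$. The function $B_{\alpha\beta}(s)$ is the pairing of $Y_\alpha(z_q+h_q)$ with $Y_\beta(z_q+h'_q)$, for certain numbers with $|h_q|,|h_q'|\le4J$. Since $1\le Z^2N(\bn)^{-2}$ on $\cE$, the coefficients of both polynomials are bounded in absolute value by those of
$$
Z^2\exp\Big(\sum_q\frac{2J}{q^2}(z_q+4J)\Big).
$$
Pairing this series with itself at $s=0$, and using $\sum_qq^{-2}<1$, we obtain
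\begin{equation}\label{off}
|B_{\alpha\beta}(s)|\le Z^4\exp\Big(\sum_q\Big(\frac{16J^2}{q^2}+\frac{4J^2}{q^4}\Big)\Big)
\le Z^4e^{20J^2}\le Z^4T^{10}.
\end{equation}

\smallskip\noindent
\emph{The sieve.} Let $\Phi=\sum_\alpha w_\alpha M_\alpha E_\alpha$, and consider
$$
S=\sum_\bn\bn!\,\Phi_\bn^2\,e^{-N(\bn)/X}
=\sum_{\alpha,\beta}\frac{w_\alpha w_\beta}{2\pi i}\int_{(2)}L_{\alpha\beta}(s)B_{\alpha\beta}(s)\Gamma(s)X^s\,ds.
$$
Move the line of integration to $\re s=1/2$. By Lemma \ref{L2}, \eqref{diag} and \eqref{off},
$$
S\ll\frac X{\log X}\sum_\alpha w_\alpha^2+X^{1/2}Z^4T^{30}\Big(\sum_\alpha|w_\alpha|\Big)^2
\ll\frac X{\log X}\sum_\alpha w_\alpha^2,
$$
because $X^{1/2}Z^4T^{30}|\cA|\le X^{3/4}T^{33}\le X^{4/5}$.

All terms of the sum over $\bn$ are nonnegative. Keep only those $\bn$ that are supported on $\cP$ and have $\sum n_p=r$. For these $N(\bn)\le X$, and the properties of $M_\alpha$ noted above give $\Phi_\bn=\sum_\alpha w_\alpha b_\alpha^\bn/\bn!$. By the multinomial theorem,
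$$
S\ge\frac1{e\,r!}\sum_{\alpha,\beta}w_\alpha w_\beta\Big(\sum_{p\in\cP}b_\alpha(p)b_\beta(p)\Big)^r.
$$
The two bounds for $S$ prove the Lemma.
\end{proof}

\section{Proof of the Theorems}

Let $\cF$, $d$ and $K$ be as in Theorem \ref{T3}, and note that $d\le K^2$. Put
$$
m_j(p)=\frac1d\sum_{f\in\cF}a_f(p^j),\qquad
\|\phi\|^2=\frac1{\pi(x)}\sum_{\sqrt x<p\le x}\phi(p)^2,
$$
where $\phi$ is any real function on the primes. The three Theorems rest on the following estimate.

\begin{proposition}\label{P1}
Let $J$ be an integer with $1\le J\le K$ and $2J^2\le\log x$. Then for any real numbers $\gamma_j$,
$$
\Big\|\sum_{j=1}^J\gamma_jm_j\Big\|^2\ll V\sum_{j=1}^J\gamma_j^2,
$$
where
$$
V=\frac1d+J^3\log K\,\exp\Big(-\frac{\log d\,\log x}{4AJ^2\log K}\Big).
$$
\end{proposition}

\begin{proof}
Cover $(\sqrt x,x]$ by the intervals $(y/2,y]$ with $y=x/2^i>\sqrt x$, $i\ge0$. Each such $y$ has $\log y\ge\frac12\log x\ge J^2$, and the sum of these $y$ is at most $2x$. Let $J_0$ be the largest integer in $[0,J]$ with $K^{AJ_0^2}\le\sqrt x$.

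If $J_0\ge1$, apply Lemma \ref{L4} with $J_0$ in place of $J$ and with $r=1$. Take $w_{(f,j)}=\gamma_j/d$ for $f\in\cF$, and all other $w_\alpha$ zero. Summing over $y$ gives
\begin{equation}\label{low}
\Big\|\sum_{1\le j\le J_0}\gamma_jm_j\Big\|^2\ll\frac1d\sum_{1\le j\le J_0}\gamma_j^2.
\end{equation}

Now let $J_0<j\le J$. Then $\rho=2Aj^2\log K/\log x$ exceeds $1$, so there is an even integer $r$ with $\rho\le r\le2\rho$. Each of our $y$ satisfies $y^r\ge x^{\rho/2}=K^{Aj^2}$. Use the convexity of $t\mapsto t^r$ on $\mathbb R$, and then Lemma \ref{L4} with $j$ in place of $J$, with $w_{(f,j)}=1/d$ for $f\in\cF$ and all other $w_\alpha$ zero. This gives
\begin{align*}
\Big(\sum_{y/2<p\le y}m_j(p)^2\Big)^r
&=\Big(\frac1{d^2}\sum_{f,g\in\cF}\ \sum_{y/2<p\le y}a_f(p^j)a_g(p^j)\Big)^r\\
&\le\frac1{d^2}\sum_{f,g\in\cF}\Big(\sum_{y/2<p\le y}a_f(p^j)a_g(p^j)\Big)^r
\ll\frac{r!\,y^r}d.
\end{align*}
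Taking $r$th roots and summing over $y$, we find that
$$
\|m_j\|^2\ll r\,d^{-1/r}\log x\ll j^2\log K\,\exp\Big(-\frac{\log d\,\log x}{4Aj^2\log K}\Big).
$$
By Cauchy's inequality,
$$
\Big\|\sum_{J_0<j\le J}\gamma_jm_j\Big\|^2\le\sum_{j=1}^J\gamma_j^2\sum_{J_0<j\le J}\|m_j\|^2\ll V\sum_{j=1}^J\gamma_j^2.
$$
Together with \eqref{low}, this proves the Proposition.
\end{proof}

Let $J$ be as in Proposition \ref{P1}, and put $W(p)=\sum_{j=1}^J|m_j(p)|/j$. By Lemma \ref{L1} there is an absolute constant $C_1\ge1$ such that
\begin{equation}\label{ET}
D_\cF(p)\le C_1\big(J^{-1}+W(p)\big).
\end{equation}
Applying Proposition \ref{P1} first to the coefficients $\gamma_j^\pm$ of Lemma \ref{L1}, and then to each $m_j$ separately, gives
\begin{equation}\label{norms}
\|\Delta_\cF(\cdot,I)\|^2\ll J^{-2}+V,\qquad\|W\|^2\ll V\log^2(2J).
\end{equation}
It remains to choose $J$.

\begin{proof}[Proof of Theorem \ref{T3}]
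Since $d\le K^2$ and $\log K\log x\ge\log12\cdot\log3>e$, we have $\delta\ge1/(2\log x)$. So the primes $p\le\sqrt x$ contribute $O(\delta)$ to both averages. We may assume that $16A\delta\le1$, as otherwise there is nothing to prove. Take
$$
J=\min\big(\lceil\sqrt d\,\rceil,\ \lfloor(16A\delta)^{-1/2}\rfloor\big).
$$
Then $1\le J\le K$, $2J^2\le\log x$, and $J^{-2}\ll1/d+\delta$. The exponential in $V$ is at most $(\log K\log x)^{-4}$, and therefore $V\le1/d+J^{-5}$. Both bounds now follow from \eqref{ET} and \eqref{norms}.
\end{proof}

In the remaining two proofs $\cF=H_k$ and $K=k$, so that $d\asymp k$.

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume that $k$ is large, and hence that $d\ge\sqrt k$. If $\log x\ge(\log k)^{2/3}$, then $\delta\ll\log\log x/\log x$, and Theorem \ref{T3} gives the result. If $\log x<(\log k)^{2/3}$, then \eqref{MS} shows that every $p\le x$ satisfies
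$$
D_k(p)\ll\frac{\log x}{\log k}+\frac1p\le\frac1{\sqrt{\log x}}+\frac1p.
$$
In this case both averages are $O(1/\log x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $C$ is large, the hypothesis on $\eps$ forces $k$ to be large. So we may assume that $d\ge\sqrt k$, that $1/\eps\le(\log k)^{1/3}$, and that
$$
J=\lceil4C_1/\eps\rceil
$$
is at most $\log k$. Let $C_2\ge1$ be an admissible constant in \eqref{MS}. If $x\le k^{\eps/C_2}$, there are no primes to count. We therefore suppose that $x>k^{\eps/C_2}$. Then
$$
\frac{\log x}{J^2}\gg\eps^2\log x\gg\eps^3\log k\ge C^3\log\log k,
$$
with implied constants independent of $C$. Thus, for $C$ large enough,
$$
2J^2\le\log x\qquad\text{and}\qquad(\log k)^8\le x^{1/(16AJ^2)}.
$$
In particular $\sqrt x\ge\log k$, so $|D_k(p)-D_k^*(p)|\le\eps/2$ for $p>\sqrt x$.

If $p>\sqrt x$ and $D_k^*(p)>\eps$, it follows that $D_k(p)>\eps/2$, and then \eqref{ET} gives $W(p)>\eps/(4C_1)$. Also
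$$
V\le\frac1d+(\log k)^4x^{-1/(8AJ^2)}.
$$
By \eqref{norms} and Chebyshev's inequality, the proportion of $p\le x$ with $D_k^*(p)>\eps$ is
$$
\ll\frac{\sqrt x}{\pi(x)}+\frac{V\log^2(2J)}{\eps^2}
\ll\frac{\log^2(2/\eps)}{\eps^2k}+x^{-1/(16AJ^2)}.
$$
The last term is at most $x^{-c'\eps^2}$ for an absolute $c'>0$, and this is less than $k^{-c'\eps^3/C_2}$ because $x>k^{\eps/C_2}$. The Theorem follows with $c=c'/C_2$.
\end{proof}

\end{document}
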